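\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Trudinger--Moser inequality with logarithmic kernel]{The best constant and the existence of extremals for the critical Trudinger--Moser inequality with logarithmic kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Trudinger--Moser inequality with logarithmic kernel of Cingolani and Weth at its critical growth. On the unit disk $B$ we prove that
\[
\sup_{\substack{u\in H^1_0(B)\\ \|\nabla u\|_2\le1}}\int_B\int_B\ln\frac1{|x-x'|}\,\frac{e^{4\pi u(x)^2}}{1+|u(x)|}\,\frac{e^{4\pi u(x')^2}}{1+|u(x')|}\,dx\,dx'=2\pi^3e^2+\frac{\pi^2}4,
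\]
and that this supremum is not attained.

For general nonlinearities of critical growth, on the unit ball and on $\R^N$ for every $N\ge2$, we find the sharp threshold for the second term of the nonlinearity at infinity. On one side of it an extremal exists. On the other side, extremals disappear once the nonlinearity is lowered on a bounded interval.
\end{abstract}
\maketitle

\section{Introduction}

Let $B$ be the unit ball of $\R^N$, $N\ge2$. Put $q=N/(N-1)$ and $\alpha_N=N\omega_{N-1}^{1/(N-1)}$, where $\omega_{N-1}$ is the area of $\partial B$. Functions in $W^{1,N}_0(B)$ need not be bounded, but the inequality of Trudinger \cite{Tr} and Moser \cite{Mo} states that
\begin{equation}\label{TM}
\sup_{\|\nabla u\|_N\le1}\int_Be^{\alpha_N|u|^q}dx<\infty .
\end{equation}
Ruf \cite{Ru} and Li and Ruf \cite{LR} proved its analogue on $\R^N$ under the constraint $\|\nabla u\|_N^N+\|u\|_N^N\le1$.

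Carleson and Chang \cite{CC} showed that \eqref{TM} has an extremal, by comparing the supremum with the level of concentrating sequences. Pruss \cite{Pr} observed that a perturbation of the integrand can destroy the extremal. Mancini and Martinazzi \cite{MM} approached existence through a refined expansion of the energy along blow-up sequences. In the plane, Thizy \cite{Th} and Ibrahim, Masmoudi, Nakanishi and Sani \cite{IMNS} used refined expansions to find sharp conditions on a perturbation for existence and nonexistence.

Cingolani and Weth \cite{CW} introduced a nonlocal version of \eqref{TM}. For $\Omega=B$ or $\Omega=\R^N$, let
\[
\Phi_G(u)=\int_\Omega\int_\Omega\ln\frac1{|x-x'|}\,G(u(x))\,G(u(x'))\,dx\,dx',
\]
and let $S(G,\Omega)$ be the supremum of $\Phi_G$ under the corresponding constraint above. For $N=2$ and increasing nonlinearities growing like $e^{4\pi s^2}(1+|s|)^\beta$, they proved that $S(G,\Omega)$ is finite exactly when $\beta\le-1$, and that it is attained when $\beta<-1$. Attainment in the critical case $\beta=-1$ was left open. Cannone and Cingolani \cite{CaC} extended the inequality to dimension $N$, where the critical power is $\beta=-q/2$. By blow-up analysis and comparison with the concentration level, sufficient conditions for attainment at critical growth were found by Cingolani, Weth and Yu \cite{CWY} for $N=2$, and by Cannone and Yu \cite{CY} on the ball of $\R^N$.

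It is natural to ask whether an extremal exists for the model nonlinearity $e^{4\pi s^2}/(1+|s|)$ itself, and where the border between existence and nonexistence lies. To our knowledge, neither a nonexistence result nor an exact best constant was known. Our first result provides both.

\begin{theorem}\label{A}
Let $N=2$, $0\le\theta\le1$ and $G_\theta(s)=(e^{4\pi s^2}-\theta)/(1+|s|)$. Then
\[
S(G_\theta,B)=2\pi^3e^2+(1-\theta)^2\frac{\pi^2}4,
\]
and this supremum is not attained.
\end{theorem}

We now turn to general nonlinearities. We call $G\ge0$ \emph{admissible} if it is even, continuous and nondecreasing on $[0,\infty)$ and if, unless $\Omega$ is the unit disk of $\R^2$, it satisfies $G(s)=O(|s|^N)$ as $s\to0$. We normalize critical growth by
\begin{equation}\label{growth}
G(s)=\frac{e^Y}{\sqrt Y}\,g(Y),\qquad Y=\alpha_N|s|^q,\qquad \lim_{Y\to\infty}g(Y)=1 .
\end{equation}
Put $H=\sum_{j=1}^{N-1}j^{-1}$, $H_2=\sum_{j=1}^{N-1}j^{-2}$ and
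\[
\mathcal L=\frac1{|B|^2}\int_{\R^N}\int_{\R^N}\frac{\ln|x-x'|\,dx\,dx'}{(1+|x|^q)^N(1+|x'|^q)^N}.
\]
Let $\ell=0$ if $\Omega=B$. If $\Omega=\R^N$, let $\ell$ be the number such that the Green function of $-\Delta_Nu+u^{N-1}$ is a multiple of $-N\ln|x|+\ell+o(1)$ as $x\to0$. Define
\[
K=e^{H+\ell},\qquad S_*=\frac{|B|^2}NK^2,\qquad b^*=\frac{NH_2+(N-1)H-N\mathcal L-\ell}2 .
\]

\begin{theorem}\label{B}
Let $N\ge2$, let $\Omega=B$ or $\R^N$, and let $G$ be admissible and satisfy \eqref{growth}.
\begin{enumerate}
\item If $\liminf_{Y\to\infty}Y(g(Y)-1)>-b^*$, then $S(G,\Omega)$ is attained.
\item If $\limsup_{Y\to\infty}Y(g(Y)-1)<-b^*$, then there is $L>0$ with the following property. Let $\widetilde G$ be admissible, with $\widetilde G/G\to1$ at infinity and
\[
\widetilde G(s)\le|s|^N/L\ \text{ for }|s|\le L,\qquad \widetilde G(s)\le G(s)\ \text{ for }|s|\ge L .
\]
Then $S(\widetilde G,\Omega)=S_*$, and this supremum is not attained.
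\end{enumerate}
\end{theorem}

In the plane the constants are as follows, where $\gamma$ is Euler's constant.
\begin{center}
\begin{tabular}{lccc}
\toprule
Domain & $\ell$ & $S_*$ & $b^*$\\
\midrule
Unit disk & $0$ & $\pi^2e^2/2$ & $1$\\
$\R^2$ & $2\ln2-2\gamma$ & $8\pi^2e^{2-4\gamma}$ & $1+\gamma-\ln2$\\
\bottomrule
\end{tabular}
\end{center}

\begin{remark}
The function $G_1$ is strictly increasing on $[0,\infty)$, as assumed in \cite{CW}, and has no extremal. If its denominator $1+|s|$ is replaced by $|s|$, an extremal exists by Theorem \ref{B}(1). Part (2) applies, for instance, to $\widetilde G=(G-\lambda)_+$ for all large $\lambda$, and to nonlinearities that agree with $G$ outside a bounded interval. We do not decide the borderline case $Y(g(Y)-1)\to-b^*$.
\end{remark}

The formulation of Theorem \ref{B} follows that of \cite{IMNS} for local functionals. Our proofs do not use the Euler--Lagrange equation. They rest on an entropy identity which gives the Carleson--Chang bound with an exact remainder.

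Section 2 reduces the problem to one variable and describes the loss of compactness. In Section 3 we deduce Theorem \ref{B} from two expansions along concentrating sequences. Theorem \ref{A} is proved in Section 4, and the expansions in Section 5. The letters $c$ and $C$ stand for positive constants.

\section{Preliminary results}

Apply the Riesz rearrangement inequality \cite[Theorem 3.7]{LL} to the kernel $\ln^+(R/|x-x'|)$, subtract $\ln R$ times the squared mass, and let $R\to\infty$. This shows that the logarithmic energy of a nonnegative integrable density does not decrease under symmetric decreasing rearrangement. By the P\'olya--Szeg\H o inequality, for admissible $G$ we may therefore restrict to nonnegative, radial, nonincreasing $u$.

For such $u$, put $|x|^N=e^{-t}$ and $w(t)=\alpha_N^{1/q}u(x)$. Then $w$ belongs to the class $\W$ of nonnegative nondecreasing functions with
\begin{align*}
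&w(0)=0,\quad\int_0^\infty\dot w^N\,dt\le1&&\text{if }\Omega=B,\\
&\int_\R(\dot w^N+Vw^N)\,dt\le1,\quad V=N^{-N}e^{-t}&&\text{if }\Omega=\R^N .
\end{align*}
We write
\[
Y=w^q,\qquad z=t-Y,\qquad \mu=G(u)e^{-t}.
\]
Averaging the kernel over spheres gives
\begin{equation}\label{J}
\Phi_G(u)=\frac{|B|^2}NJ(w),\qquad J(w)=\ip\mu\mu,
\end{equation}
where $\ip\mu\nu=\iint k(s,t)\mu(s)\nu(t)\,ds\,dt$ and
\[
k(s,t)=\min(s,t)-j(|s-t|).
\]
Here $j(d)$ is $N$ times the mean of $\ln|e_1-e^{-d/N}\vartheta|$ over $\vartheta\in\partial B$. Since $\ln|x|$ is subharmonic, $0\le j\le N\ln2$. For $N=2$ we have $j=0$. The value $J=-\infty$ is allowed on $\R^N$.

If $\Omega=B$, let $\varphi(t)=t$. If $\Omega=\R^N$, let $\varphi$ be the Green function (see \cite{LR}) in the variable $t$. It is the positive increasing solution of $(\dot\varphi^{N-1})'=V\varphi^{N-1}$ with finite energy near $-\infty$. For $N=2$ it is the Bessel function $2K_0(e^{-t/2})=t+2\ln2-2\gamma+o(1)$. Put $\lambda=\varphi/\dot\varphi$.

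\begin{lemma}\label{green}
For $w\in\W$, the part of the energy in $\{t\le\tau\}$ is at least $w(\tau)^N/\lambda(\tau)^{N-1}$, with equality if $w$ is a multiple of $\varphi$ there. Moreover $\lambda(\tau)=\tau+\ell+O(e^{-\tau/2})$ as $\tau\to\infty$. If $\Omega=\R^N$, then $\int_{-\infty}^0(1+|t|)\varphi^Ne^{-t}dt<\infty$.
\end{lemma}

\begin{proof}
For $B$ this is H\"older's inequality. For $\R^N$, by convexity $\varphi$ minimizes the energy on $(-\infty,\tau]$ for its boundary value. Its energy there is $\mathcal E(\tau)=\varphi\dot\varphi^{N-1}=\varphi^N/\lambda^{N-1}$.

The equation gives $\dot\lambda=1-V\lambda^N/(N-1)$. Hence $\lambda(\tau)\le\lambda(0)+\tau$ for $\tau\ge0$, and $\lambda(\tau)-\tau$ converges at the stated rate. Integrating $\dot\varphi/\varphi=1/\lambda$ identifies the limit with $\ell$.

Finally, $\mathcal E\le\dot{\mathcal E}$ wherever $V\ge1$, by Young's inequality. So $\mathcal E(\tau)=O(e^\tau)$ as $\tau\to-\infty$, which gives the last claim.
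\end{proof}

Estimates like the following go back to Moser \cite{Mo} and Adams \cite{Ad}.

\begin{lemma}\label{loc}
Let $w\in\W$. Then $z\ge-C$ on $[0,\infty)$, $z(t)/t\to1$ as $t\to\infty$, and
\begin{equation}\label{level}
|\{t\ge0:z(t)\le r\}|\le C(1+r)\qquad(r\ge0).
\end{equation}
If $z(T)\le C_0$ and $T$ is large, then, with constants depending on $C_0$,
\begin{align}
&z(t)\ge c|t-T|-C&&(t\ge T/2),\label{in}\\
&z(t)\ge ct-C,\quad w(t)^N\le C(1+t)^N/T&&(0\le t\le T/2).\label{out}
\end{align}
\end{lemma}

\begin{proof}
If $\Omega=\R^N$, replace $w$ on $t\le0$ by the linear function on $[-\lambda(0),0]$ joining $0$ to $w(0)$. By Lemma \ref{green}, a fixed translation then reduces the claims to the case $\Omega=B$.

In that case H\"older's inequality gives $z\ge0$, $Y=o(t)$ and
\[
\int_s^\infty\dot w^N\le1-\Big(1-\frac{z(s)}s\Big)^{N-1}\le(N-1)\frac{z(s)}s .
\]
So for $t=s+d>s$ we have $w(t)\le s^{1/q}+((N-1)z(s)/s)^{1/N}d^{1/q}$, and hence
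\[
Y(t)\le s+Cz(s)^{1/N}d^{1/q}+C(z(s)/s)^{q-1}d .
\]
By Young's inequality there is $\delta>0$ such that
\[
z(s)>\delta s\qquad\text{or}\qquad z(t)\ge\tfrac12(t-s)-Cz(s).
\]
This proves \eqref{level}. Taking $s=T$ or $t=T$ gives the lower bounds for $z$ in \eqref{in} and \eqref{out}. For $t\le T$ we also have
\[
\frac{w(t)^N}{t^{N-1}}\le1-\frac{(w(T)-w(t))^N}{T^{N-1}}\le\frac CT+\frac{Nw(t)}{T^{1/q}},
\]
which gives the bound for $w^N$.
\end{proof}

\begin{definition}
A sequence $w_n\in\W$ concentrates at $T_n\to\infty$ if $z_n(T_n)$ is bounded.
\end{definition}

\begin{lemma}\label{alt}
A sequence in $\W$ with no concentrating subsequence satisfies
\[
\lim_{R\to\infty}\sup_n\int_R^\infty(1+|z_n|)e^{-z_n}dt=0 .
\]
\end{lemma}

\begin{proof}
Each $z_n$ tends to infinity, so the hypothesis gives $\inf_n\inf_{t\ge R}z_n(t)\to\infty$ as $R\to\infty$. Now use \eqref{level}.
\end{proof}

The next identity is our main tool. For $N=2$, combined with Jensen's inequality, it gives the radial case of the logarithmic Hardy--Littlewood--Sobolev inequality \cite{Be,CL}.

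\begin{lemma}\label{ent}
Let $P>0$ be a continuous, exponentially decaying probability density on $[\tau,\infty)$, and let $\E$ denote the mean with respect to $P$. Put $\sigma(t)=\int_t^\infty P$ and $\xi=(\sigma-\sigma^q)/P$. Then
\[
-\E\ln P=1+H+\E\ln\xi,\qquad \E\xi=\int_\tau^\infty(\sigma-\sigma^q)\,dt .
\]
\end{lemma}

\begin{proof}
The second identity is immediate. The first holds because $\sigma$ is uniformly distributed on $(0,1)$ under $P$, and $-\int_0^1\ln(r-r^q)\,dr=1+H$.
\end{proof}

\section{The effect of the second term of $G$ on the existence of extremals}

Let $w_n$ concentrate at $T_n$. We drop the index $n$. Define the core
\[
\mathcal C=\{t\ge T/2:z(t)\le\sqrt T\}.
\]
By \eqref{in}, $|t-T|+|Y-T|\le C\sqrt T$ on $\mathcal C$. In particular $k>0$ on $\mathcal C\times\mathcal C$ for large $T$. For $b\in\R$ put
\[
\mu^b=\frac{e^{-z}}{\sqrt Y}\Big(1-\frac bY\Big)\mathbf 1_{\mathcal C}.
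\]

\begin{proposition}\label{upper}
Every concentrating sequence satisfies
\begin{equation}\label{exp}
\ip{\mu^b}{\mu^b}\le K^2\Big(1+\frac{2(b^*-b)+o(1)}T\Big).
\end{equation}
\end{proposition}

\begin{proposition}\label{test}
There is a concentrating sequence for which \eqref{exp} is an equality for every $b$. If $\Omega=\R^N$, it also satisfies $\int_{-\infty}^0(1+|t|)w^Ne^{-t}dt=O(1/T)$.
\end{proposition}

Both propositions are proved in Section 5. To apply them we estimate the contribution from outside the core. We use the bounds
\begin{equation}\label{bd}
G(s)\le\frac{Ce^Y}{\sqrt{1+Y}},\qquad G(s)\le C|s|^Ne^Y .
\end{equation}
An admissible $G$ with \eqref{growth} satisfies the first bound. It also satisfies the second, except possibly on the disk.

\begin{lemma}\label{core}
Let $G$ be admissible and satisfy the first bound in \eqref{bd}. Along a concentrating sequence put $J_{\mathcal C}=\ip{\mu\mathbf 1_{\mathcal C}}{\mu\mathbf 1_{\mathcal C}}$.
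\begin{enumerate}
\item If the second bound in \eqref{bd} holds, then $J(w)\le J_{\mathcal C}+O(T^{-3/2})$, with equality for the sequence of Proposition \ref{test}. The error depends on $G$ only through the constants in \eqref{bd}.
\item On the disk, $-O(e^{-T/4})\le J(w)-J(0)-J_{\mathcal C}\le o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{in}, the integral of $(1+t)\mu$ over $[T/2,\infty)\setminus\mathcal C$ is $O(T^{-2})$, and $\int_{\mathcal C}\mu=O(T^{-1/2})$. Also $|k(s,t)|\le|\min(s,t)|+C$.

In case (1), \eqref{out} gives $\int_0^{T/2}(1+t)\mu=O(1/T)$. Pairs with $\min(s,t)<0$ contribute a nonpositive amount, which is $O(T^{-3/2})$ for the sequence of Proposition \ref{test}. This proves (1).

On the disk, $k\ge0$ and $\mu\ge G(0)e^{-t}$, which gives the lower bound. By \eqref{out}, $\mu\mathbf 1_{[0,T/2]}\le Ce^{-ct}$ and $\mu\to G(0)e^{-t}$ pointwise. Dominated convergence gives the upper bound.
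\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The first bound in \eqref{bd} gives $\sqrt t\,\mu\le C(1+|z|)e^{-z}$ for $t\ge0$, and we have $k_+(s,t)\le\sqrt{s_+t_+}$. So, by Lemma \ref{alt}, along a sequence with no concentrating subsequence the integrals $\iint k_+\mu\mu$ have uniformly small tails.

(1) Choose $b<b^*$ such that $g(Y)\ge1-b/Y$ for large $Y$. Note that $J(0)=0$ unless $\Omega$ is the disk. Proposition \ref{test} and Lemma \ref{core} give
\[
\sup_\W J>J(0)+K^2 .
\]
Since $g\to1$, Proposition \ref{upper} with $b=0$ and Lemma \ref{core} show that $\limsup J\le J(0)+K^2$ along every concentrating sequence. A maximizing sequence therefore has no concentrating subsequence.

A subsequence of it converges locally uniformly to some $w\in\W$. The integrals $\iint k_+\mu\mu$ converge by the tail estimate, and Fatou's lemma applies to $\iint k_-\mu\mu$. Hence $w$ is a maximizer.

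(2) Choose $b>b^*$ such that $g(Y)\le1-b/Y$ for large $Y$. We claim that, for large $L$, the functional of every $\widetilde G$ as in the statement satisfies $J<K^2$ on $\W$. Otherwise there are $L_n\to\infty$, $\widetilde G_n$ and $w_n$ with $J(w_n)\ge K^2$. The functions $\widetilde G_n$ satisfy both bounds in \eqref{bd} uniformly, and they tend to zero locally uniformly.

If no subsequence concentrates, the tail estimate gives $\limsup J(w_n)\le0$, which is impossible. Along a concentrating subsequence, $\mu\le\mu^b$ on $\mathcal C$ for large $n$. Lemma \ref{core} and Proposition \ref{upper} then give
\[
J(w_n)\le K^2\Big(1-\frac{2(b-b^*)+o(1)}{T_n}\Big)<K^2 ,
\]
again a contradiction. This proves the claim.

For fixed $\widetilde G$, we have $J\to K^2$ along the sequence of Proposition \ref{test}. By \eqref{J}, the supremum is $S_*$ and is not attained.
\end{proof}

\section{The best constant on the unit disk}

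In this section $N=2$, $\Omega=B$ and $a=\sqrt{4\pi}>7/2$. The kernel $k=\min(s,t)$ is nonnegative, and
\[
\ip\mu\mu=\int_0^\infty\Big(\int_t^\infty\mu\Big)^2dt .
\]
Let
\[
\Gamma(r)=\max_{0\le r'\le r}\frac{e^{r'^2}-\theta}{a+r'} .
\]
The rearrangement of $G_\theta(u)$ is at most $a\Gamma(au^*)$. Hence $\Phi_{G_\theta}(u)\le2\pi^3\ip\mu\mu$, where $w\in\W$ corresponds to $u^*$ and, in this section, $\mu=\Gamma(w)e^{-t}$. We shall prove that
\begin{equation}\label{goal}
\ip\mu\mu<e^2+\frac{(1-\theta)^2}{2a^2}\qquad\text{for all }w\in\W .
\end{equation}
Since $e^{r^2}/(a+r)$ is convex and exceeds $1/a$ for $r\ge1$,
\begin{equation}\label{Gam}
\Gamma(r)\le\frac{e^{r^2}-\theta}a\quad(r\ge0),\qquad \Gamma(r)\le\frac{e^{r^2}}{a+r}\quad(r\ge1).
\end{equation}

As in \cite{CC}, we split the half-line at the first time $w$ reaches a barrier. Define $\omega=\omega(t)\ge0$ by $\omega^2+\omega=t$, and let $t_1$ be the first time at which $w=\max(1,\omega)$. If $t_1<\infty$, put
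\[
x=w(t_1)\ge1,\qquad y=t_1/x .
\]
Then $x\le y\le x+1$, and $y=x+1$ if $x>1$. Put
\[
\mu_1=\mu\mathbf 1_{[0,t_1]},\qquad \mu_2=\frac{e^{w^2-t}}{a+w}\mathbf 1_{(t_1,\infty)},
\]
so that $\mu\le\mu_1+\mu_2$.

\begin{lemma}\label{tail}
If $t_1<\infty$, then $\int\mu_2\le\Lambda(x)$ and $\ip{\mu_2}{\mu_2}\le F(x)$, where
\[
\Lambda(x)=\frac{e\,(x+1)}{x(x+4.5)}\,e^{0.17/x^2},\qquad F(x)=(x+1)^2\Lambda(x)^2 .
\]
\end{lemma}

\begin{proof}
Put $\eta=x/y$ and $\varepsilon=1-\eta$. The energy on $[0,t_1]$ is at least $x^2/t_1=\eta$, so the remaining energy is at most $\varepsilon$. Let $M=\int\mu_2$ and apply Lemma \ref{ent} to $P=\mu_2/M$. With
\[
A=\int_{t_1}^\infty\sigma^2,\qquad R=\int_{t_1}^\infty\sigma(1-\sigma),\qquad v=w-x,
\]
the inequalities of Jensen and Cauchy--Schwarz give
\begin{equation}\label{mom}
\begin{gathered}
-\E\ln P\le2+\ln R,\qquad \E(t-t_1)=A+R,\\
\E v=\int_{t_1}^\infty\sigma\dot w\le\sqrt{\varepsilon A},\qquad \E v^2\le\varepsilon(A+R).
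\end{gathered}
\end{equation}
Let $\beta=1/(2(a+x)^2)$. We have $w-y=v-\varepsilon y$ and
\begin{align*}
w^2-t&=-\varepsilon\eta y^2+2\eta yv+v^2-(t-t_1),\\
-\ln(a+w)&\le-\ln(a+y)-\frac{w-y}{a+y}+\beta(w-y)^2 .
\end{align*}
In the sum of the right-hand sides, $v$ and $v^2$ have positive coefficients. We insert \eqref{mom} into $\ln M=\E[w^2-t-\ln(a+w)]-\E\ln P$. With $\zeta=\sqrt A-y\sqrt\varepsilon$ and $\eta'=\eta-\beta\varepsilon$, this gives
\begin{align}
\ln M&\le2+\ln R-\eta'(R+\zeta^2)-\frac{\sqrt\varepsilon\,\zeta}{a+y}-\ln(a+y)\notag\\
&\le\ln\frac e{\eta'(a+y)}-\eta'\zeta^2-\frac{\sqrt\varepsilon\,\zeta}{a+y}.\label{lnM}
\end{align}
Here $\beta\varepsilon/\eta\le\beta/x\le\min\{1/40,1/(28x^2)\}$. Thus $\eta'\ge0.975\,\eta$ and $\ln(\eta/\eta')\le0.037/x^2$. The last two terms in \eqref{lnM} add up to at most $\beta\varepsilon/(2\eta')\le0.019/x^2$.

Next,
\[
\ip{\mu_2}{\mu_2}=M^2(t_1+A)=M^2(y^2+2y\sqrt\varepsilon\,\zeta+\zeta^2).
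\]
So $\ln(\ip{\mu_2}{\mu_2}^{1/2}/y)$ is at most the right-hand side of \eqref{lnM} plus $\sqrt\varepsilon\,\zeta/y+\zeta^2/(2y^2)$. The terms containing $\zeta$ now add up to at most
\[
\frac\varepsilon{4\eta'y^2-2}\le\frac\varepsilon{1.9\,xy}=\frac{\varepsilon\eta}{1.9\,x^2}\le\frac{0.132}{x^2}.
\]
Hence both $M$ and $\ip{\mu_2}{\mu_2}^{1/2}/y$ are at most $\frac{ey}{x(a+y)}e^{0.17/x^2}\le\Lambda(x)$.
\end{proof}

\begin{lemma}\label{head}
We always have $\ip{\mu_1}{\mu_1}\le0.85$ and $\int\mu_1\le0.77$. If $t_1<\infty$, then
\[
\int t\mu_1\le I(x):=\frac17+\frac29\Big(2-\frac3e\Big)+\frac{Q(1)}e-Q(x)e^{-x}<3.132,
\]
where $Q(x)=(2x^3+15x^2+37x+37)/12$. If moreover $x\ge7$, then
\[
\ip{\mu_1}{\mu_1}\le\frac{(1-\theta)^2}{2a^2}+\frac{6.2}y .
\]
\end{lemma}

\begin{proof}
Before $t_1$ we have $w^2\le t$ and $w\le\max(1,\omega)$. Also $\frac{2\omega+1}{\omega+7/2}\le\frac{2\omega+7}{12}$. By \eqref{Gam}, $\mu_1\le\bar\mu$, where $\bar\mu=\frac27$ on $[0,1]$, $\bar\mu=\frac29e^{1-t}$ on $(1,2]$, and
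\[
\bar\mu\,dt=\frac{2\omega+7}{12}e^{-\omega}d\omega\qquad\text{for }t>2 .
\]
Put $m(t)=\int_t^\infty\bar\mu$. For $t\ge2$,
\[
m(t)=\frac{2\omega+9}{12}e^{-\omega},\qquad \int_t^\infty s\bar\mu(s)\,ds=Q(\omega)e^{-\omega}.
\]
Since $t_1\le x^2+x$, this gives the bound $I(x)$.

Further, $m(2)<0.338$, $m(1)<0.478$ and $m(0)<0.764$. On $[0,1]$ and on $[1,2]$ the function $m$ lies below its chord. The integrals of $m^2$ over these intervals are therefore less than $0.393$ and $0.169$. Finally $\int_2^\infty m^2=\frac{101}{48}e^{-2}<0.285$. The sum is less than $0.85$.

Now let $x\ge7$, so that $y=x+1\ge8$. Then
\[
\int_0^{t_1}(\dot w-1/y)^2\le1-x/y=1/y .
\]
For $t\le y$ it follows that $w\le t/y+\sqrt{t/y}\le2\sqrt{t/y}$. Thus $\mu_1\le\nu+\bar\mu\mathbf 1_{(y,\infty)}$, where $\nu=(e^{-\kappa t}-\theta e^{-t})/a$ and $\kappa=1-4/y\ge1/2$. Expanding $a\nu=(1-\theta)e^{-t}+(e^{-\kappa t}-e^{-t})$ shows that the following difference is largest at $\theta=0$:
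\[
\ip\nu\nu-\frac{(1-\theta)^2}{2a^2}\le\frac{\kappa^{-3}-1}{2a^2}\le\frac{16}{7y}.
\]
The remaining terms are at most
\[
m(y)\Big(2\int t\nu+\int_y^\infty t\bar\mu\Big)\le m(y)\Big(\frac{16}7+Q(2)e^{-2}\Big)\le4.4\,m(y).
\]
The function $tm(t)$ decreases for $\omega\ge2$, so $ym(y)\le6m(6)<0.88$. Since $16/7+4.4\cdot0.88<6.2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $t_1=\infty$, then \eqref{goal} follows from Lemma \ref{head}. Otherwise
\begin{equation}\label{sum}
\ip\mu\mu\le\ip{\mu_1}{\mu_1}+2\Lambda(x)I(x)+F(x).
\end{equation}

Let first $1\le x\le7$. The function $\Lambda$ decreases and $I$ increases. The derivative of $F$ has the sign of
\[
\frac{x^2(2.5x-4.5)}{(x+1)(x+4.5)}-0.34,
\]
so $F$ first decreases and then increases. Direct evaluation gives the following upper bounds.
\begin{center}\small
\begin{tabular}{ccccccccc}
\toprule
$x$&1&1.25&2&3&4&5&6&7\\
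\midrule
$\Lambda$&1.172&0.949&0.655&0.493&0.405&0.346&0.304&0.272\\
$F$&5.492&4.558&3.857&3.881&4.082&4.303&4.513&4.704\\
$I$&0.343&0.492&1.023&1.734&2.288&2.657&2.878&3.002\\
\bottomrule
\end{tabular}
\end{center}
Note that $\ip{\mu_1}{\mu_1}\le\int\mu_1\int t\mu_1$. Between consecutive nodes $x'<x''$, the right-hand side of \eqref{sum} is therefore at most
\[
\min\{0.85,\,0.77I(x'')\}+2\Lambda(x')I(x'')+\max\{F(x'),F(x'')\}.
\]
On the seven intervals this is at most $7.03$, $7.29$, $7.01$, $7.19$, $7.31$, $7.36$ and $7.38$. All of these are less than $e^2=7.389\ldots$

Let now $x\ge7$, so that $y=x+1\ge8$. Then
\[
\frac e{\Lambda(x)}\ge y+2.5-\frac{3.5}y-\frac{0.17(y+2.5)}{(y-1)^2}\ge y+2 .
\]
Consequently
\[
e^2-F(x)\ge\frac{4e^2(y+1)}{(y+2)^2}\ge\frac{26.5}{y+2},\qquad 2\Lambda(x)I(x)+\frac{6.2}y\le\frac{17.1+7.75}{y+2}.
\]
With \eqref{sum} and Lemma \ref{head}, this proves \eqref{goal}. Multiplying by $2\pi^3$, we get
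\[
\Phi_{G_\theta}(u)<2\pi^3e^2+(1-\theta)^2\frac{\pi^2}4\qquad\text{whenever }\|\nabla u\|_2\le1 .
\]

To see that the constant is sharp, take the sequence of Proposition \ref{test}. The density $(e^{w^2}-\theta)e^{-t}/(a+w)$ equals $(1+o(1))\mu^0$ on $\mathcal C$, and it tends pointwise to $(1-\theta)e^{-t}/a$. Since $k\ge0$ and $K=e$, Fatou's lemma on $[0,T/2]$ gives
\[
\liminf\Phi_{G_\theta}\ge2\pi^3\Big(e^2+\frac{(1-\theta)^2}{2a^2}\Big).\qedhere
\]
\end{proof}

\section{Refined expansions along concentrating sequences}

We return to general $N$ and $\Omega$, and first describe the limit profile. For $s\in\R$ let
\[
v=\frac1{1+e^{s/(N-1)}},\qquad \sigma_*=v^{N-1},\qquad p_*=-\dot\sigma_*=\sigma_*-\sigma_*^q=e^{-s}(1-v)^N .
\]
Put $U=s+\ln p_*=N\ln(1-v)$. Under $p_*$, the variable $-\ln(1-v)$ is distributed as the maximum of $N-1$ independent standard exponential variables. Also, $p_*$ is the law of $-N\ln|x|$ under the density $|B|^{-1}(1+|x|^q)^{-N}$. Therefore
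\begin{equation}\label{bub}
\begin{gathered}
\E_*U=-NH,\qquad \Var_*U=N^2H_2,\qquad \ip{p_*}{p_*}=-N\mathcal L,\\
-\E_*\ln p_*=1+H,\qquad \E_*s=1-(N-1)H .
\end{gathered}
\end{equation}
For $N=2$ we have $\ip{p_*}{p_*}=\E_*s-\int\sigma_*(1-\sigma_*)=-1$. So $\mathcal L=1/2$, which gives the values of $b^*$ listed in the introduction.

We shall also use the following consequence of Taylor's formula. If a random variable $Y\ge0$ satisfies $\E|Y-T|^3\le C$, then
\begin{equation}\label{tay}
\E Y-(\E Y^{1/q})^q=\frac{\Var Y}{2NT}+O(T^{-2}).
\end{equation}

\begin{proof}[Proof of Proposition \ref{upper}]
Put $\tau=T/2$, $M=\int_\tau^\infty e^{-z}dt$, and $P=e^{-z}/M$ on $[\tau,\infty)$. Since $w$ is nondecreasing, $z(t)\le z(T)+t-T$ for $t\ge T$. With \eqref{in} this gives
\begin{equation}\label{dom}
c\le M\le C,\qquad P(1+|z|)^3\le Ce^{-c|t-T|}.
\end{equation}
In particular \eqref{tay} applies to $Y$ under $P$. On $\mathcal C\times\mathcal C$,
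\begin{multline*}
\frac{k(s,t)}{\sqrt{Y(s)Y(t)}}\Big(1-\frac b{Y(s)}\Big)\Big(1-\frac b{Y(t)}\Big)\\
=1+\frac{k(s,t)-\frac12(Y(s)+Y(t))-2b}T+O\Big(\frac{1+z(s)^2+z(t)^2}{T^2}\Big).
\end{multline*}
We integrate against $e^{-z(s)-z(t)}$. By \eqref{in}, the set $[\tau,\infty)\setminus\mathcal C$ is negligible, so
\begin{equation}\label{first}
\ip{\mu^b}{\mu^b}=M^2\Big(1+\frac{\Theta-2b}T+O(T^{-2})\Big),
\end{equation}
where $\Theta=\ip PP-\E Y=O(1)$.

To estimate $M$, take $\sigma$ and $\xi$ from Lemma \ref{ent} and put
\[
A=\lambda(\tau)+\int_\tau^\infty\sigma^q,\qquad D=\E(\xi-1-\ln\xi)\ge0 .
\]
We have $\ln M=\E Y-\E t-\E\ln P$ and $\E t=\tau+\int_\tau^\infty\sigma$. So Lemma \ref{ent} gives the exact formula
\[
\ln M=H+\lambda(\tau)-\tau+\E Y-A-D .
\]
By Lemma \ref{green} and H\"older's inequality, $\E w=w(\tau)+\int_\tau^\infty\sigma\dot w\le A^{1/q}$. Hence, by \eqref{tay},
\begin{equation}\label{second}
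\ln M\le\ln K+\frac{\Var Y}{2NT}-D+O(T^{-2}).
\end{equation}

It suffices to prove \eqref{exp} along a subsequence of any given subsequence. If $M\le K-c$, it follows at once from \eqref{first}. By \eqref{second} we may therefore assume that $M\to K$ and $D\to0$. Then
\[
\int_\tau^\infty|\dot\sigma+\sigma-\sigma^q|\,dt=\E|\xi-1|\to0 .
\]
By \eqref{dom}, a subsequence of $\sigma(T+\cdot)$ converges locally uniformly to a function that decreases from $1$ to $0$. The limit solves $\dot\sigma=\sigma^q-\sigma$, so it is a translate of $\sigma_*$. Thus $P(T+\cdot)$ converges to the same translate of $p_*$ in $L^1$ and, along a further subsequence, almost everywhere.

Now $Y=t+\ln P+\ln M$ and $k(s+h,t+h)=k(s,t)+h$. So $\Var Y$ and $\Theta$ are unchanged when $P$ is translated. Dominated convergence, \eqref{dom} and \eqref{bub} give
\begin{equation}\label{lim}
\Var Y\to N^2H_2,\qquad \Theta\to-N\mathcal L+(N-1)H-\ell=2b^*-NH_2 .
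\end{equation}
Inserting \eqref{second} and \eqref{lim} into \eqref{first} proves \eqref{exp}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{test}]
Let $T\to\infty$ and $\tau=T/2$. On $[\tau,\infty)$ put
\[
\sigma_0(t)=\frac{\sigma_*(t-T)}{\sigma_*(\tau-T)},\qquad P_0=-\dot\sigma_0,\qquad A=\lambda(\tau)+\int_\tau^\infty\sigma_0^q .
\]
Let $\E_0$ denote the mean with respect to $P_0$. By \eqref{bub} and Lemma \ref{green}, up to errors $O(e^{-cT})$,
\begin{equation}\label{vals}
\begin{gathered}
A=T+\ell-(N-1)H,\qquad \E_0t=T+1-(N-1)H,\\
-\E_0\ln P_0=1+H .
\end{gathered}
\end{equation}
Define
\[
w(t)=A^{-1/N}\begin{cases}\varphi(t)/\dot\varphi(\tau),&t\le\tau,\\[2pt]
\lambda(\tau)+\int_\tau^t\sigma_0^{q-1},&t\ge\tau .\end{cases}
\]
By Lemma \ref{green}, the energy of $w$ equals $1$. Moreover $\E_0w=A^{1/q}$. The claim about $t<0$ follows from Lemma \ref{green}, because $\dot\varphi$ is nondecreasing.

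For $t=T+s\ge\tau$, integration gives
\[
A^{1/N}w=T+\ell+(N-1)\ln(1-v(s))+O(e^{-cT}).
\]
Hence
\[
Y=T+\ln K+U(s)+O\big((1+s_-)^2/T\big),\qquad s_-=\max(-s,0)\le T/2 .
\]
It follows that $z(T)$ is bounded, so $w$ concentrates at $T$. It also follows that $|Y-T|\le C(1+|s|)$ and that $e^{-z(T+s)}\to Kp_*(s)$ pointwise. By \eqref{dom}, $M\to K$ and $\Theta$ has the limit given in \eqref{lim}. The variance of $Y$ under $P_0$ tends to $N^2H_2$.

Finally, Jensen's inequality, \eqref{vals} and \eqref{tay} give
\begin{align*}
\ln M&\ge\E_0(Y-t-\ln P_0)=\ln K+\E_0Y-(\E_0w)^q+O(e^{-cT})\\
&=\ln K+\frac{NH_2+o(1)}{2T}.
\end{align*}
With \eqref{first}, this is the reverse of \eqref{exp}.
\end{proof}

\end{document}
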